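# A short proof of Koike's higher-codimensional Ueda theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koike proved that a compact submanifold of infinite type, whose unitary flat normal bundle has finite monodromy or is Diophantine, is a leaf of a holomorphic foliation with unitary linear holonomy. We give a short, self-contained proof of his full theorem. It treats both cases at once and uses neither majorant series nor Siegel's lemma. The key observation is that small divisors affect the size of a solution of the cohomological equation, but not its derivatives. The same proof works under a Brjuno condition and allows resonances.

## 1. Introduction

### Conventions

Let $Y$ be a compact connected complex submanifold of codimension $r$ in a complex manifold $X$. *Flat* always means unitary flat, and a *flat frame* is a parallel orthonormal local frame. We assume that the normal bundle $N=N_{Y/X}$ is flat.

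We use the following classical fact.

**(P)** *Every holomorphic section $s$ of a flat bundle on $Y$ is parallel.*

Indeed, $|s|^2$ is plurisubharmonic, hence constant. In a flat frame, $0=\partial\bar\partial|s|^2=\sum ds_\nu\wedge\overline{ds_\nu}$, so every $ds_\nu$ vanishes. In particular, holomorphic homomorphisms between flat bundles are parallel.

Flat bundles, parallel sections and coverings extend from $Y$ to a tubular neighbourhood, and we keep the same names for the extensions. We write $O_n$ for a holomorphic section vanishing to order at least $n$ along $Y$.

A *defining section* over an open set $U\subset Y$ is a holomorphic section $w$ of $N$, defined near $U$ in $X$, which vanishes on $U$ and whose normal derivative $N_{Y/X}\to N$ is the identity. A *system of order $n$* is a family of defining sections $w_j$, over the members of an open cover of $Y$, such that $w_k-w_j=O_n$ on overlaps. Every such family has order $2$.

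Written in flat frames, a system of order $n+1$ is what Koike calls a system of type $n$. The pair $(Y,X)$ is of *infinite type* if for every $n$ there is such a system whose obstruction class $u_n$ vanishes [K1, §3]. We use only that **systems of all orders exist**.

Fix a finite generating set $\Gamma$ of $\pi_1(Y)$. For a flat line bundle $E$ with monodromy $\chi_E$, put
$$d(E)=\max_{\gamma\in\Gamma}|\chi_E(\gamma)-1|.$$
The character group is a closed subgroup of $U(1)^\Gamma$. So, up to bounded factors, $d(E)$ is the usual invariant (Euclidean) distance from $E$ to the trivial bundle, as used in [U, K1]; see also [K3, §2.4].

For flat line bundles $L_1,\dots,L_r$ and $\alpha\in\mathbb N^r$, write $L^\alpha=\bigotimes L_i^{\alpha_i}$. Let $\Omega_n$ be the maximum of $1$ and the numbers
$$1/d(L_i\otimes L^{-\alpha}),\qquad 1\le i\le r,\quad 2\le|\alpha|\le n,\quad L_i\otimes L^{-\alpha}\text{ nontrivial}.$$
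The Brjuno condition is
$$\sum_{n\ge2}\frac{\log\Omega_n}{n^2}<\infty. \tag{B}$$

### The theorem

**Theorem.** *Let $(Y,X)$ be of infinite type. Suppose that the pull-back of $N$ to some connected finite unramified covering of $Y$ is a sum of flat line bundles satisfying* (B). *Then:*

(i) *Some neighbourhood $V$ of $Y$ carries a non-singular holomorphic foliation $\mathcal F$ of codimension $r$ that has $Y$ as a leaf, with holonomy equal to the monodromy of $N$.*

(ii) *Let $S\supset Y$ be a non-singular hypersurface with $N_{Y/S}$ flat. After shrinking $V$, there is a non-singular holomorphic foliation $\mathcal G_S$ of codimension $1$ on $V$ that has $S\cap V$ as a leaf with $U(1)$-linear holonomy. Each leaf of $\mathcal F$ is holomorphically immersed in a leaf of $\mathcal G_S$. In particular, $S\cap V$ is a union of leaves of $\mathcal F$.*

This contains [K1, Theorem 1.1], which assumes $N\in\mathcal E_0^{(r)}(Y)\cup\mathcal E_1^{(r)}(Y)$.

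- If $N\in\mathcal E_0^{(r)}(Y)$, the monodromy is finite. Then $N$ becomes trivial on a finite covering, and $\Omega_n=1$.
- If $N\in\mathcal E_1^{(r)}(Y)$, then $N$ splits on a finite covering, and $d(L^a)\ge c\,|a|^{-A}$ for $a\in\mathbb Z^r$ with $|a|=\sum a_i\ge1$. Taking for $a$ the multi-index $\alpha$ with its $i$-th entry lowered by one gives $\Omega_n\le Cn^A$.

### Earlier proofs

Ueda [U], extending work of Arnol'd [A], proved (i) for curves in surfaces with torsion or Diophantine normal bundle. Koike [K1] follows Ueda's method. He solves a functional equation coefficient by coefficient and dominates the solution by an implicitly defined majorant series. For finite monodromy he uses an estimate of Kodaira–Spencer [KS]. The Diophantine case needs a second majorant, Ueda's uniform estimate [U, Lemma 4], and Siegel's lemma on products of small divisors ([S], [U, Lemma 5]). For (ii), he reruns the construction from coordinates adapted to $S$, preserving an extra property at each order.

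Gong and Stolovitch [GS] extend the majorant method to unitary normal bundles that need not split. They assume that $TX|_Y$ splits, that $H^0(Y,N\otimes S^nN^*)=0$ for $n\ge2$, and that Siegel's products grow at most exponentially. Neither their theorem nor ours contains the other. Brjuno-type conditions appear in [GS] and [O] for the related problem of holomorphic tubular neighbourhoods. Koike's recent extension to singular curves [K3] also follows Ueda's strategy. I know of no simpler published proof of the full statement than that of [K1].

### What is new

1. **The convergence argument.** We remove the error $w_k-w_j$ one degree at a time and measure it in a weighted $\ell^1$ norm. Removing a term of norm $\ell$ creates two new errors. One involves only derivatives of the correction, so it has no small divisor (Lemma 3). The other is quadratic. Each has norm at most $\ell/2$, so the total error does not grow. No products of small divisors have to be counted, and the cover of $Y$ never shrinks.

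2. **Part (ii) needs no second construction.** It follows in a few lines from the section that defines $\mathcal F$.

3. **The hypothesis is weaker.** Condition (B) replaces the Diophantine condition, and resonances are allowed. For example, $L\oplus L^{-1}$ and $L\oplus\mathcal O_Y$, with $L$ Diophantine, are covered here but lie in neither of Koike's classes.

No result from the cited papers is used in the proof. Several ideas are borrowed. The induction in Lemma 2 and the averaging over a covering occur in [K1]. Lemma 3(b) is the estimate of Kodaira–Spencer and Ueda, and our proof adapts Ueda's argument along chains of charts, recorded in [K2, §6.3]. Slowly converging iterations come from KAM theory, in particular from Rüssmann [R] and Pöschel [Pö].

## 2. Reduction to a convergence statement

The following proposition is proved in §4.

**Proposition 1.** *If $(Y,X)$ is of infinite type and $N=L_1\oplus\dots\oplus L_r$ satisfies* (B), *then there is a defining section over all of $Y$.*

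We need one formal lemma, in which $N$ need not split. For a flat vector bundle $E$, a *parallel polynomial* $Q\colon N\to E$ is a finite sum of parallel sections of the bundles $E\otimes S^qN^*$.

**Lemma 2.** *Let $(v_j)$ be a system of order $n$. Let $h_j$ be holomorphic sections of a flat bundle $E$, defined near the same open sets, with $h_k-h_j=O_n$. Then there is a parallel polynomial $Q$ such that $h_j=Q(v_j)+O_n$ for all $j$.*

*Proof.* Suppose that $h_j-Q(v_j)=O_q$ for some $q<n$. This holds for $q=0$ and $Q=0$. The differences $h_j-Q(v_j)$ agree modulo $O_n$ on overlaps, so their terms of degree $q$ form a holomorphic section $P$ of $E\otimes S^qN^*$ on $Y$. By (P), it is parallel. Since the normal derivative of $v_j$ is the identity, $h_j-(Q+P)(v_j)=O_{q+1}$. Conclude by induction on $q$. ∎

*Proof of the Theorem from Proposition 1.* Extend the covering to a covering $\pi$ of a tubular neighbourhood of $Y$. Systems of order $n$ pull back to systems of order $n$, so Proposition 1 gives a defining section $\tilde u$ over $\pi^{-1}(Y)$. Its average
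$$u(x)=\frac1{\deg\pi}\sum_{\pi(y)=x}\tilde u(y)$$
is a defining section over $Y$.

(i) In flat frames, $u$ is given near $Y$ by submersions to $\mathbb C^r$ with zero set $Y$. They differ on overlaps by the constant transition matrices of $N$. Their level sets define $\mathcal F$, and its holonomy along $Y$ is the monodromy of $N$.

(ii) By (P), the inclusion of $N'=N_{Y/S}$ in $N$ is parallel. Hence $N=N'\oplus N''$, where the orthogonal complement $N''$ is a flat line bundle. Write $u=(u',u'')$ accordingly. Then $u'|_S$ is a global defining section for the pair $(Y,S)$. Near each point of $Y$, complete $u$ to coordinates $(z,u',u'')$. In these coordinates $S$ is a graph $u''=h(z,u')$.

Apply Lemma 2 on $S$ to the sections $u'|_S$ and $u''|_S$, for every $n$. It shows that the homogeneous terms of the Taylor series of $h$ in $u'$ are global parallel polynomials $N'\to N''$. This series $Q$ converges near the zero section, because $h$ is holomorphic. Therefore
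$$g=u''-Q(u')$$
is a holomorphic section of $N''$ near $Y$ in $X$, with zero set $S$.

In flat frames, $g$ is given by submersions to $\mathbb C$ that differ by constants in $U(1)$. Their level sets define $\mathcal G_S$. They are functions of $u$ alone, so each plaque of $\mathcal F$ is a submanifold of a plaque of $\mathcal G_S$. Shrink $V$ to the domain of this construction, and remove the components of $S\cap V$ that do not contain $Y$. Then $S\cap V$ is a leaf with $U(1)$-linear holonomy. ∎

## 3. Derivatives have no small divisors

Fix finitely many charts $(z_j,t_j)$ of $X$ in which $Y=\{t_j=0\}$. Choose them so that the polydiscs $U_j=\{|z_j|<2\}\subset Y$ are relatively compact in the charts, and the smaller polydiscs $U_j'=\{|z_j|<1\}$ cover $Y$. Put
$$W_{jk}=U_j\cap U_k'.$$
Sums over $j,k$ run over the pairs with $W_{jk}\neq\emptyset$. Let $J$ be the number of these pairs. Derivatives of a section over $U_k$ are taken in the coordinates $z_k$ and a flat frame.

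**Lemma 3.** *There is a constant $K\ge1$ with the following property. Let $E$ be any flat line bundle on $Y$, let $a_j\in H^0(U_j,E)$, and suppose that*
$$\eta=\sum_{j,k}\sup_{W_{jk}}|a_k-a_j|<\infty .$$

(a) *For all $k$ and all $\beta\ne0$, we have $|\partial^\beta a_k|/\beta!\le K\eta$ on $U_k'$.*

(b) *If $E$ is nontrivial, then $|a_k|\le K\eta/d(E)$ on $U_k$. If $E$ is trivial, then $|a_k|\le K\eta$ on $U_k$ after one constant is subtracted from all the $a_k$.*

*Proof.* Below, $C$ denotes constants independent of $E$ and $(a_j)$. Put $M=\max_j\sup_{U_j}|a_j|$. Every point of $U_j$ lies in some $W_{jk}$, so
$$M\le\eta+\max_k\sup_{U_k'}|a_k|<\infty.$$
Thus the functions $\varphi_k=M-|a_k|$ are nonnegative, and $\inf_{U_k'}\varphi_k\le\eta$ for at least one $k$.

Given any $k$ and $x\in U_k'$, choose a flat frame on $U_k$ in which $a_k(x)\ge0$. The pluriharmonic function $h=M-\operatorname{Re}a_k$ on $U_k$ satisfies $h\ge\varphi_k\ge0$ and $h(x)=\varphi_k(x)$. Harnack's inequality gives
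$$\sup_{U_k'}\varphi_k\le C\varphi_k(x).$$
Also $|\varphi_j-\varphi_k|\le\eta$ on $U_j'\cap U_k'$. Since $Y$ is connected, passing from chart to chart yields
$$\varphi_k\le C\eta\quad\text{on }U_k',\text{ for every }k. \tag{1}$$

Restrict $h$ to the torus of polyradius $1$ centred at $x$. Its mean is $h(x)$, and its Fourier coefficient at a multi-index $\beta\ne0$ is $-\partial^\beta a_k(x)/(2\,\beta!)$. The Fourier coefficients of a nonnegative function are bounded by its mean (this is Carathéodory's argument). Hence $|\partial^\beta a_k(x)|/\beta!\le2\varphi_k(x)\le C\eta$, which proves (a).

Fix a base point $x_0\in U_1'$. By (1),
$$M\le|a_1(x_0)|+C\eta. \tag{2}$$
If $E$ is trivial, apply (2) to the family $a_k-a_1(x_0)$, which has the same $\eta$.

If $E$ is nontrivial, represent each $\gamma\in\Gamma$ by a fixed smooth loop at $x_0$, cut into finitely many arcs each lying in some $U_k'$. Use a parallel frame along the loop. By (a), $a_k$ changes by at most $C\eta$ along its arc. Each change of chart causes a jump of at most $\eta$. Hence $|\chi_E(\gamma)-1|\,|a_1(x_0)|\le C\eta$. Together with (2) and $d(E)\le2$, this gives $d(E)M\le C\eta$. ∎

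## 4. Proof of Proposition 1

Assume the hypotheses of Proposition 1.

### Norms

Let $p_j(z_j,t_j)=(z_j,0)$ be the local retraction onto $Y$. If $a$ is a section of a flat bundle over an open set $W\subset U_j$, write $p_j^*a$ for its extension that is independent of $t_j$ in flat frames.

Let $w=(w^1,\dots,w^r)$ be a defining section over $U_j$, so that $w^i$ is a section of $L_i$. A holomorphic section $h$ of a flat line bundle $E$ near $W$ has a unique Taylor expansion
$$h=\sum_\alpha(p_j^*h_\alpha)\,w^\alpha,\qquad h_\alpha\in H^0(W,E\otimes L^{-\alpha}).$$
Define its norm over $W$ by
$$\|h\|_{w,\rho}=\sum_\alpha\sup_W|h_\alpha|\,\rho^{|\alpha|}\in[0,\infty].$$
For a section of $N$, add the norms of its $r$ components. The norm is submultiplicative. It is subadditive, also for series whose terms vanish along $Y$ to orders tending to infinity. Clearly
$$\|h\|_{w,\theta\rho}\le\theta^n\|h\|_{w,\rho}\qquad\text{if }h=O_n\text{ and }0<\theta\le1. \tag{3}$$

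**Lemma 4.** *Let $v,w$ be defining sections over $U_j$, and let $0<\sigma<\rho$. If $\|v-w\|_{w,\rho}\le\rho-\sigma$, then $\|h\|_{v,\sigma}\le\|h\|_{w,\rho}$ for every $h$. All norms are taken over the same $W$.*

*Proof.* By submultiplicativity, it suffices to show that $\|w^i\|_{v,\sigma}\le\rho$ for each $i$. Expand $w^i-v^i$ in powers of $w$:
$$w^i=v^i+\sum_{|\alpha|\ge2}(p_j^*g^i_\alpha)\,w^\alpha.$$
Let $[h]_q$ be the contribution of degrees at most $q$ to $\|h\|_{v,\sigma}$. Then $[w^i]_1=\sigma$. Suppose that $[w^i]_q\le\rho$ for all $i$. For $|\alpha|\ge2$, the product $w^\alpha$ has at least two factors, all vanishing on $Y$, so $[w^\alpha]_{q+1}\le\rho^{|\alpha|}$. Hence $[w^i]_{q+1}\le\sigma+\|v-w\|_{w,\rho}\le\rho$. Conclude by induction on $q$. ∎

### Removing one degree

The vector-valued function $\zeta_{jk}=z_k-z_k\circ p_j$ measures the disagreement of two retractions. It is holomorphic near $\overline{W_{jk}}$ and vanishes on $Y$. For a section $a$ of a flat bundle over $U_k$, Taylor's formula gives, near $W_{jk}$,
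$$p_k^*a-p_j^*a=\sum_{\beta\ne0}p_j^*\Big(\frac{\partial^\beta a}{\beta!}\Big)\zeta_{jk}^\beta. \tag{4}$$

For a system $w=(w_j)$ on the cover $(U_j)$, put
$$\varepsilon(w,\rho)=\sum_{j,k}\|w_k-w_j\|_{w_j,\rho},\qquad s(w,\rho)=\sum_{j,k}\sum_{\beta\ne0}\|\zeta_{jk}^\beta\|_{w_j,\rho},$$
where the $(j,k)$ terms are measured over $W_{jk}$. Finally, put
$$b_n=2JKn^2\Omega_n.$$

**Lemma 5.** *Let $w$ be a system of order $n\ge2$ on $(U_j)$ with*
$$b_n\,\varepsilon(w,\rho)\le\rho,\qquad 4K\,s(w,\rho)\le1.$$
*Put $\sigma=(1-n^{-2})\rho$. Then there is a system $v$ of order $n+1$ on $(U_j)$, with $v_j-w_j=O_n$, such that*
$$\varepsilon(v,\sigma)\le\varepsilon(w,\rho)\qquad\text{and}\qquad\|\cdot\|_{v_j,\sigma}\le\|\cdot\|_{w_j,\rho}\ \text{ over every }W\subset U_j.$$

*Proof.* Write $\varepsilon=\varepsilon(w,\rho)$ and $\|\cdot\|=\|\cdot\|_{w_j,\rho}$. In this proof, $\alpha$ runs over multi-indices with $|\alpha|=n$.

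*The correction.* Since $(Y,X)$ is of infinite type, there is a system $(\tilde w_l)$ of order $n+1$ on some cover. Lemma 2, applied on a common refinement, gives $w_j=Q(\tilde w_l)+O_n$. The sections $Q(\tilde w_l)$ agree modulo $O_{n+1}$. So the degree $n$ coefficients $a_{j\alpha}$ of $w_j-Q(\tilde w_l)$, expanded in $w_j$, do not depend on $l$ and are holomorphic on all of $U_j$. They satisfy
$$w_k-w_j=\sum_\alpha p_j^*(a_{k\alpha}-a_{j\alpha})\,w_j^\alpha+O_{n+1}. \tag{5}$$

Let $\ell\le\varepsilon$ be the contribution of degree $n$ to $\varepsilon$. By (5),
$$\ell=\rho^n\sum_{i,\alpha}\sum_{j,k}\sup_{W_{jk}}|a^i_{k\alpha}-a^i_{j\alpha}|.$$
Apply Lemma 3 to each family $(a^i_{j\alpha})_j$, with $E=L_i\otimes L^{-\alpha}$. When $E$ is trivial, subtract the constant allowed there, which does not affect (5). For all $k$ and all $\beta\ne0$ we obtain
$$\rho^n\sum_{i,\alpha}\sup_{U_k'}\frac{|\partial^\beta a^i_{k\alpha}|}{\beta!}\le K\ell,\qquad \rho^n\sum_{i,\alpha}\sup_{U_k}|a^i_{k\alpha}|\le K\Omega_n\ell. \tag{6}$$

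Define
$$v_j=w_j-\sum_\alpha(p_j^*a_{j\alpha})\,w_j^\alpha.$$

*The new error.* We have the identity $v_k-v_j=A_{jk}-B_{jk}-C_{jk}$, where
$$
\begin{aligned}
A_{jk}&=w_k-w_j-\sum_\alpha p_j^*(a_{k\alpha}-a_{j\alpha})\,w_j^\alpha,\\
B_{jk}&=\sum_\alpha(p_k^*a_{k\alpha}-p_j^*a_{k\alpha})\,w_k^\alpha,\\
C_{jk}&=\sum_\alpha(p_j^*a_{k\alpha})\,(w_k^\alpha-w_j^\alpha).
\end{aligned}
$$
These terms are $O_{n+1}$, $O_{n+1}$ and $O_{2n-1}$ respectively. So $v$ has order $n+1$.

Since $\varepsilon/\rho\le1/b_n\le1/(2n^2)$, over $W_{jk}$ we have
$$\|w_k^\alpha\|\le(\rho+\varepsilon)^n\le2\rho^n,\qquad \|w_k^\alpha-w_j^\alpha\|\le(\rho+\varepsilon)^n-\rho^n\le\frac{2n\rho^n}{b_n}.$$
The term $A_{jk}$ is $w_k-w_j$ with its degree $n$ part deleted. For $B_{jk}$, use (4) and the first bound in (6). For $C_{jk}$, use the second bound in (6). This gives
$$
\begin{aligned}
\sum_{j,k}\|A_{jk}\|&=\varepsilon-\ell,\\
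\sum_{j,k}\|B_{jk}\|&\le2K\ell\,s(w,\rho)\le\ell/2,\\
\sum_{j,k}\|C_{jk}\|&\le JK\Omega_n\ell\cdot2n/b_n=\ell/n\le\ell/2.
\end{aligned}
$$
Hence $\sum_{j,k}\|v_k-v_j\|\le\varepsilon$.

*The new norm.* Over $U_j$, (6) gives
$$\|v_j-w_j\|\le K\Omega_n\ell\le K\Omega_n\rho/b_n\le\rho/n^2=\rho-\sigma.$$
Lemma 4 now gives the comparison of norms. Consequently $\varepsilon(v,\sigma)\le\sum_{j,k}\|v_k-v_j\|\le\varepsilon$. ∎

### Iteration

The sequence $b_n$ is increasing. Put
$$\theta_n=(b_n/b_{n+1})^{1/n},\qquad \kappa=\prod_{n\ge2}(1-n^{-2})\,\theta_n.$$
Then $\kappa>0$. Indeed, $1/n=\sum_{q>n}1/(q(q-1))$, so (B) gives
$$\sum_{n\ge2}\frac1n\log\frac{b_{n+1}}{b_n}=\sum_{q\ge3}\frac{\log(b_q/b_2)}{q(q-1)}<\infty.$$
This is the only use of (B).

Let $w_j^{(2)}$ be the defining section that is linear in $t_j$ in a flat frame. It is holomorphic near $\overline{U_j}$. Cauchy's estimates give $\varepsilon(w^{(2)},\rho)\le C\rho^2$ and $s(w^{(2)},\rho)\le C\rho$ for small $\rho$. We can therefore choose $\rho_2>0$ so that
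$$b_n\,\varepsilon(w^{(n)},\rho_n)\le\kappa\rho_2,\qquad4K\,s(w^{(n)},\rho_n)\le1 \tag{7}$$
holds for $n=2$. Define $\rho_{n+1}=(1-n^{-2})\theta_n\rho_n$. Then $\rho_n\ge\kappa\rho_2$ for all $n$.

Suppose that $w^{(n)}$ has order $n$ and satisfies (7). Lemma 5 applies with $\rho=\rho_n$ and produces a system $w^{(n+1)}$ of order $n+1$. By (3),
$$\varepsilon(w^{(n+1)},\rho_{n+1})\le\theta_n^{\,n}\,\varepsilon(w^{(n)},\rho_n)=\frac{b_n}{b_{n+1}}\,\varepsilon(w^{(n)},\rho_n).$$
Moreover,
$$\|\cdot\|_{w_j^{(n+1)},\rho_{n+1}}\le\|\cdot\|_{w_j^{(n)},\rho_n}. \tag{8}$$
The functions $\zeta_{jk}$ do not depend on $n$, so (8) shows that $s$ does not increase. Thus (7) holds for $n+1$, and the construction continues for all $n$.

### The limit

Fix $j$ and flat frames over $U_j$. Expand the initial section in terms of the $n$-th one:
$$w_j^{(2)}=\sum_\alpha F^{(n)}_\alpha(z_j)\,\big(w_j^{(n)}\big)^\alpha.$$
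By (8), applied over $U_j$,
$$\sum_\alpha\sup_{U_j}|F^{(n)}_\alpha|\,(\kappa\rho_2)^{|\alpha|}\le\|w_j^{(2)}\|_{w_j^{(2)},\rho_2}=r\rho_2.$$
Since $w_j^{(n+1)}-w_j^{(n)}=O_n$, the coefficient $F_\alpha^{(n)}$ is independent of $n$ once $n>|\alpha|$. Call it $F_\alpha$. The series
$$F(z,\xi)=\sum_\alpha F_\alpha(z)\xi^\alpha=\xi+\text{higher order terms in }\xi$$
satisfies the same bound. It is therefore holomorphic on $U_j\times\{|\xi|<\kappa\rho_2\}$.

By the implicit function theorem, there is a defining section $u_j$ over $U_j$ with $F(z_j,u_j)=w_j^{(2)}$. Since $F(z_j,w_j^{(n)})=w_j^{(2)}+O_n$, we have $u_j=w_j^{(n)}+O_n$. It follows that $u_k-u_j=O_n$ for every $n$. So $u_j$ and $u_k$ have the same germ at each point of $U_j\cap U_k$, and they glue to a defining section over $Y$. This proves Proposition 1, and with it the Theorem. ∎
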